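\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Weak solutions of degenerate integro-PDEs]{Continuity and
uniqueness of weak solutions of degenerate fractional
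convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded distributional solutions of
$\partial_tu+\Div f(u)=\Levy^\mu[A(u)]$, where $\Levy^\mu$ is a
symmetric L\'evy operator of order $\alpha\in(1,2)$, such as the
fractional Laplacian. The nonlinearities are locally Lipschitz, and
$A$ is nondecreasing with arbitrary degeneracies. No entropy, energy
or integrability condition is imposed. We prove that $A(u)$ is
continuous, with a logarithmic modulus, and that the entropy
inequalities hold automatically outside the intervals where $A$ is
constant. We deduce that weak solutions are unique if and only if $f$
is affine on each of these intervals. In that case the known
continuous dependence estimates apply to all weak solutions, and the
solution also depends continuously on the initial datum in the
weak-$\star$ topology.
\end{abstract}

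\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{1}
\begin{cases}
\partial_t u+\Div f(u)=\Levy^\mu[A(u)] &\text{in } Q_T:=\R^d\times(0,T),\\
u(\cdot,0)=u_0 &\text{in } \R^d,
\end{cases}
\end{equation}
for a scalar unknown $u$, with the nonlocal operator
\[
\Levy^\mu[\phi](x):=\frac12\int_{\R^d\setminus\{0\}}
\big(\phi(x+z)+\phi(x-z)-2\phi(x)\big)\,\dif\mu(z).
\]
Our standing assumptions are that $u_0\in L^\infty(\R^d)$, that
\begin{align}
&f\in W^{1,\infty}_\loc(\R,\R^d),\label{flux}\\
&A\in W^{1,\infty}_\loc(\R)\text{ is nondecreasing},\label{Aflux}
\end{align}
and that $\mu$ is a symmetric nonnegative Radon measure on
$\R^d\setminus\{0\}$ such that, for some $\alpha\in(1,2)$ and
$\Lambda\ge1$,
\begin{equation}\label{levy}
\dif\mu(z)\ge\frac{\dif z}{\Lambda|z|^{d+\alpha}}\ \text{ on }\{|z|\le1\},
\qquad \mu(\{|z|>r\})\le\Lambda r^{-\alpha}\ \text{ for }0<r\le1.
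\end{equation}

\begin{remark}\
\begin{enumerate}
\item Assumption \eqref{levy} covers
$-(-\triangle)^{\alpha/2}$, its tempered and truncated versions, and
its sums with symmetric stable generators of order at most $\alpha$.
The measure need not have a density, and its tail is arbitrary.
\item We call \emph{flat interval} of $A$ a maximal interval with
nonempty interior on which $A$ is constant. There may be infinitely
many. Even if there is none, $A'$ may vanish on a set that has
positive measure in every interval.
\end{enumerate}
\end{remark}

Alibaud, Cifani and Jakobsen \cite{ACJ12} built a theory of error
estimates for \eqref{1}. It was sharpened for the fractional Laplacian
in \cite{ACJ14} and applied to numerical schemes in \cite{CJ14}. These
works concern entropy solutions, a notion due to Alibaud \cite{Al07}
for linear $A$ and to Cifani and Jakobsen \cite{CJ11} in general. The
reason for this restriction is that weak solutions can be nonunique
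when $A$ degenerates or when the order of $\Levy^\mu$ is less than
one. It is then natural to ask which degeneracies actually destroy
uniqueness, and which shocks the diffusion actually allows. Let us
review the cases where answers are known.

When $A=0$, \eqref{1} is a scalar conservation law. Weak solutions are
nonunique unless $f$ is affine, and one needs the entropy conditions
of Kruzhkov \cite{Kr70}.

When $A(u)=u$ and $\Levy^\mu=-(-\triangle)^{\alpha/2}$, bounded
solutions are unique and regular for $\alpha>1$ \cite{DGV03}, while
for $\alpha<1$ the Burgers flux admits weak solutions that are not
entropy solutions \cite{AA10}. Uniqueness of distributional solutions
for $\alpha>1$ is also known for nonlinear $A$ with $A'>0$
\cite{BR24}. In these results the convection is a lower order
perturbation of a nondegenerate diffusion.

When $f=0$, uniqueness of distributional solutions for degenerate $A$
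is proved in \cite{dTEJ17,GMP20}, following \cite{BC79} in the local
case. Continuity of $A(u)$ is known for nonlinearities of porous
medium and Stefan type; see \cite{AC10,dPQR18} and, for the local
problem with general $A$, \cite{DV95}.

When convection and degeneracy are both present, the reference result
is that of Carrillo \cite{Car99} for the local equation
\begin{equation}\label{local}
\partial_tu+\Div f(u)=\triangle A(u).
\end{equation}
A weak solution with $DA(u)\in L^2$ satisfies the entropy inequalities
at all levels outside the flat intervals, and is therefore unique if
$A$ is strictly increasing. The proof uses $\sgn(A(u)-A(k))$ as a test
function, after regularizing the sign, and relies on $A(u)$ having a
full derivative. For \eqref{1} the energy space is $H^{\alpha/2}$,
which does not contain the derivative needed in the convection term.
Moreover, $\Div f(u)$ need not belong to $H^{-\alpha/2}$, so that it
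is not even clear that weak solutions have finite energy. To our
knowledge, no counterpart of Carrillo's theorem was known for
\eqref{1}.

The aim of this paper is to prove such a counterpart, with no energy
assumption, and to settle the uniqueness question under
\eqref{flux}--\eqref{levy}. Theorem~\ref{th:cont} states that $A(u)$
is continuous for every bounded weak solution, so that shocks can only
join two states of the same flat interval. This seems to be new even
for entropy solutions. Theorem~\ref{th:entropy} identifies the entropy
inequalities that follow from the equation. Theorem~\ref{th:unique}
states that \emph{weak solutions are unique for all data if and only
if $f$ is affine on every flat interval of $A$.}

The proof has three parts. First, we prove a logarithmic modulus of
continuity for a zero order approximation of the equation without
convection. As in Silvestre's growth lemma \cite{Si11}, long jumps act
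as a source term. Barriers are hard to use because $A$ is rough, and
we replace them by an inf-convolution. Second, we compare a weak
solution with such an approximation at every scale, in the spirit of
\cite{Ca89}. The comparison uses Ole\u{\i}nik's integration in time
(see \cite[Chapter~5]{Va07}) and gives an error which is a power of
the scale. This lets us pass from a scale $s$ directly to $s^q$ with
$q>1$, and along such scales a logarithmic modulus is summable. Third,
a blow-up argument like that of \cite{Se15} shows that $u$ is almost
Lipschitz at the points of each level set $\{u=k\}$ with $A'(k)>0$.
For almost every such $k$, this allows us to use the indicator
function of $\{u>k\}$ as a test function.

Section~\ref{sec:def} recalls the two notions of solution, and
Section~\ref{sec:main} contains the statements and some examples. The
local continuity estimate is proved in Section~\ref{sec:aux} and the
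main results in Section~\ref{sec:proofs}. A few linear estimates are
postponed to the appendix.

\subsection*{Notation}
We write $\jx:=(1+|x|^2)^{1/2}$, $a\wedge b:=\min\{a,b\}$ and
$a^\pm:=\max\{\pm a,0\}$, and $D$ is the gradient in $x$. For
$X=(x,t)$ we set
\[
\|X\|:=\max\{|x|,|t|^{1/\alpha}\},\qquad
\Cyl_r(X):=B_r(x)\times(t-r^\alpha,t],\qquad \Cyl_r:=\Cyl_r(0),
\]
and we call $\Cyl_r(X)$ a cylinder of radius $r$. The average of $w$
over $E$ is $(w)_E$, and $\osc$ is the essential oscillation. Finally,
$\varrho_\eta$ is a smooth, even, nonnegative approximate unit in $x$
with support in $B_\eta$.

\section{Weak and entropy formulations}\label{sec:def}

For $r>0$ we split $\Levy^\mu=\Levy^\mu_r+\Levy^{\mu,r}$, where the
two operators correspond to the restrictions of $\mu$ to
$\{|z|\le r\}$ and $\{|z|>r\}$. The second one is bounded on
$L^\infty$.

\begin{definition}[Weak solutions]
A weak solution of \eqref{1} is a function $u\in L^\infty(Q_T)$ such
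that, for all $\phi\in C^\infty_c(\R^d\times[0,T))$,
\[
\int_{Q_T}u\,\partial_t\phi+f(u)\cdot D\phi+A(u)\,\Levy^\mu[\phi]\,\dif x\,\dif t
+\int_{\R^d}u_0\,\phi(\cdot,0)\,\dif x=0.
\]
\end{definition}

We always take the representative of $u$ which is weakly-$\star$
continuous from $[0,T]$ into $L^\infty(\R^d)$. It satisfies
$u(0)=u_0$.

\begin{definition}[Entropy solutions]
A function $u\in L^\infty(Q_T)$ satisfies the entropy inequality at
level $k\in\R$ if, for all $r>0$,
\begin{multline}\label{entropy}
\partial_t|u-k|+\Div\big(\sgn(u-k)(f(u)-f(k))\big)\\
\le\Levy^\mu_r[|A(u)-A(k)|]+\sgn(u-k)\,\Levy^{\mu,r}[A(u)]
\quad\text{in }\mathcal D'(Q_T),
\end{multline}
where $\sgn0=0$. It is an entropy solution of \eqref{1} if this holds
for all $k$, if $u\in C([0,T];L^1_\loc)$, and if $u(0)=u_0$.
\end{definition}

Entropy solutions are weak solutions. The following is known.

\begin{theorem}[\cite{CJ11,EJ14}]\label{th:wp}
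Problem \eqref{1} has at most one entropy solution. If
$u_0\in L^\infty\cap L^1\cap BV$, it has one, and
$\|u\|_{L^\infty}\le\|u_0\|_{L^\infty}$.
\end{theorem}

\begin{remark}
Uniqueness for merely bounded solutions is stated in \cite{EJ14} for
measures with an exponential moment, but source terms are allowed. Let
$N(w):=\sup_{x}\|w\|_{L^1(B_1(x))}$. By \cite[Corollary~3.1(a)]{EJ14},
two entropy solutions with the same initial datum and bounded sources
$g,h$ satisfy $N(u(t)-v(t))\le C\int_0^tN(g(s)-h(s))\,\dif s$. For
general $\mu$, apply this to the restriction of $\mu$ to
$\{|z|\le1\}$, with $g=\Levy^{\mu,1}[A(u)]$ and
$h=\Levy^{\mu,1}[A(v)]$. Since $N(g-h)\le CN(u-v)$, Gronwall's lemma
gives $u=v$.
\end{remark}

\section{Main results}\label{sec:main}

We begin with the regularity of weak solutions.

\begin{theorem}[Continuity]\label{th:cont}
Assume \eqref{flux}--\eqref{levy} and let $u$ be a weak solution of
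\eqref{1}. Then $A(u)$ has a continuous representative on
$\R^d\times(0,T]$. For $0<\tau\le t,s\le T$ and
$0<|x-y|+|t-s|\le\frac12$,
\[
|A(u)(x,t)-A(u)(y,s)|\le\frac{C}{\big|\ln(|x-y|+|t-s|)\big|}.
\]
The constant depends only on $d,\alpha,\Lambda,\tau$, on a bound $M$
for $|u|$, and on bounds for $|f|$ and $A'$ on $[-M,M]$.
\end{theorem}

The next theorem is the nonlocal version of Carrillo's result.

\begin{theorem}[Entropy inequalities]\label{th:entropy}
Assume \eqref{flux}--\eqref{levy} and let $u$ be a weak solution of
\eqref{1}. Then $A(u)\in L^2(0,T;H^{\alpha/2}_\loc(\R^d))$. Moreover,
$u$ satisfies the entropy inequality \eqref{entropy} at every level
$k$, except possibly when $k$ belongs to a flat interval of $A$ on
which $f$ is not affine.
\end{theorem}

Our main result is the following criterion.

\begin{theorem}[Uniqueness]\label{th:unique}
Assume \eqref{flux}--\eqref{levy}. The following are equivalent:
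\begin{itemize}
\item[(i)] for every $u_0\in L^\infty(\R^d)$, \eqref{1} has at most
one weak solution;
\item[(ii)] for every $u_0\in L^\infty(\R^d)$, every weak solution of
\eqref{1} is an entropy solution;
\item[(iii)] $f$ is affine on every flat interval of $A$.
\end{itemize}
In particular, if $A$ is strictly increasing, then weak solutions are
unique, and continuous for $t>0$, for every flux $f$.
\end{theorem}

It yields continuous dependence in a very weak topology.

\begin{corollary}\label{cor}
Assume \eqref{flux}--\eqref{levy} and \textup{(iii)}. Let $u_n$ be
uniformly bounded weak solutions for data $(f_n,A_n,u_{0,n},\mu)$
satisfying \eqref{flux}--\eqref{levy}. Assume that $f_n\to f$ and
$A_n\to A$ locally uniformly, that $(A_n')$ is locally bounded, and
that $u_{0,n}\to u_0$ weakly-$\star$ in $L^\infty$. Then $u_n$
converges weakly-$\star$ to the entropy solution $u$ of \eqref{1}, and
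$A_n(u_n)\to A(u)$ locally uniformly in $Q_T$.
\end{corollary}

\begin{remark}\
\begin{enumerate}
\item The pairs $(f_n,A_n)$ need not satisfy (iii), and the $u_n$ need
not be entropy solutions. With Theorem~\ref{th:wp}, the corollary also
gives existence for every $u_0\in L^\infty$ under (iii).
\item Under (iii), the $L^1$ estimates of \cite{ACJ12,ACJ14} hold for
all weak solutions. They also give uniform estimates. Let $u,v$ be
weak solutions with diffusion functions $A,B$, and let
$\|u-v\|_{C([0,T];L^1)}\le E\le\frac12$. Averaging over balls of
radius $E^{1/(2d)}$ and using Theorem~\ref{th:cont}, we get
$|A(u)-B(v)|\le\|A-B\|_{L^\infty}+C/|\ln E|$ for $t\ge\tau$.
\end{enumerate}
\end{remark}

\subsection*{Further discussion}
We illustrate the criterion and its limits with
$\Levy^\mu=-(-\triangle)^{\alpha/2}$.

\begin{example}
Let $d=1$, $f(u)=u^2/2$ and $A(u)=|u|^{m-1}u$ with $m>2$. Near $u=0$
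the increments of $f$ are much larger than those of $A$, so the
convection is not controlled by the diffusion uniformly in $u$. Weak
solutions are nevertheless unique and continuous. The same is true if
$A'=\one_E$ for any set $E$ that has positive measure in every
interval.
\end{example}

\begin{example}
For the two-phase Stefan problem with convection,
$A(u)=(u-1)^+-u^-$. The temperature $A(u)$ is continuous for any flux.
Weak solutions are unique exactly when $f$ is affine on $[0,1]$.
Otherwise \eqref{entropy} has to be imposed, but only for
$k\in[0,1]$.
\end{example}

\begin{example}
For $\alpha<1$, $A(u)=u$ and the Burgers flux, a discontinuous weak
solution violating the entropy condition is constructed in
\cite{AA10}. All three theorems therefore fail for $\alpha<1$.
\end{example}

We do not treat $\alpha=1$ or nonsymmetric measures, and we do not
claim that the logarithmic modulus is optimal.

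\section{Auxiliary results}\label{sec:aux}

Let $\K$ be the set of symmetric measures $\nu$ which satisfy the two
bounds in \eqref{levy} for all $z\ne0$ and all $r>0$. After increasing
$\Lambda$, the measure $\mu$ coincides on $\{|z|\le1\}$ with some
$\nu\in\K$, and $\mu-\nu$ is finite. A weak solution of \eqref{1} thus
solves
\begin{equation}\label{forced}
\partial_tu+\Div F=\Levy^\nu[A(u)]+S,
\end{equation}
with the bounded functions $F=f(u)$ and $S=\Levy^{\mu-\nu}[A(u)]$. If
$u$ solves \eqref{forced}, then $u(x_0+rx,t_0+r^\alpha t)$ solves an
equation of the same form, with
\begin{equation}\label{scaling}
(\nu,F,S)\quad\text{replaced by}\quad
\big(r^\alpha\nu(r\,\cdot),\ r^{\alpha-1}F,\ r^\alpha S\big),
\end{equation}
and the new measure is again in $\K$.

In this section and in the appendix, $c$ and $C$ are positive
constants depending only on $d,\alpha,\Lambda$ and a number $L$. If
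$\sigma$ is symmetric and $0\le\sigma\le\nu\in\K$, a dyadic
decomposition gives
\begin{equation}\label{moments}
\int|z|^2\wedge s^2\,\dif\sigma\le Cs^{2-\alpha},\qquad
\int|z|^2\wedge|z|\,\dif\sigma\le C,\qquad
|\Levy^\sigma[\langle\cdot\rangle]|\le C.
\end{equation}
We approximate $\nu\in\K$ by the finite measures
\[
\dif\nu_n:=\one_{|z|>1/n}\,\dif\nu+\Lambda^{-1}n^{d+\alpha}\one_{|z|\le1/n}\,\dif z\le\dif\nu .
\]
Note that
$|\Levy^\nu[\phi]-\Levy^{\nu_n}[\phi]|\le Cn^{\alpha-2}\|D^2\phi\|_{L^\infty}$.

The next three lemmas are linear, and are proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:res}
For $\nu\in\K$, the kernel $J$ of $(1-\Levy^\nu)^{-1}$ satisfies
$\int\jx(J+|DJ|)\,\dif x\le C$.
\end{lemma}

\begin{lemma}\label{lem:liouville}
Let $\nu\in\K$, $\kappa>0$ and $0<\gamma<1$. If $q$ is a continuous
distributional solution of $\partial_tq=\kappa\Levy^\nu[q]$ in
$\R^{d+1}$ and $(1+\|X\|)^{-\gamma}q(X)$ is bounded, then $q$ is
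constant.
\end{lemma}

\begin{lemma}\label{lem:lin}
Let $\nu\in\K$ and $0<\epsilon\le1$. Let $\kappa,G_1,G_2$ be bounded
measurable functions on $\R^d\times(-1,0)$ with
$\epsilon\le\kappa\le L+1$, $|G_1|\le K\jx$ and $G_2\in L^2$. Then the
bounded solution of
\[
\partial_tW=\kappa\,\Levy^{\nu_n}[W]+G_1+G_2,\qquad W(\cdot,-1)=0,
\]
can be written $W=W_1+W_2$, where $|W_1|\le CK\jx$ and
$\sup_t\|W_2(t)\|_{L^2}\le C\epsilon^{-1}\|G_2\|_{L^2}$. The constant
$C$ does not depend on $n$.
\end{lemma}

We now estimate the oscillation for the zero order equation without
convection. At each scale, the oscillation of $v$ drops by an amount
comparable to the oscillation of $B(v)$. The oscillations of $B(v)$
are therefore summable.

\begin{lemma}\label{lem:osc}
Let $\nu\in\K$ and let $B$ be nondecreasing and $(L+1)$-Lipschitz. Let
$v\in C^1([-1,0];C_b(\R^d))$ satisfy $|v|\le1$ and
$\partial_tv=\Levy^{\nu_n}[B(v)]$. Then
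\[
\osc_{\Cyl_\theta}B(v)\le\frac{C}{|\ln\theta|}
\qquad\text{whenever}\quad \frac8n\le\theta\le\frac12 .
\]
\end{lemma}

\begin{proof}
\textbf{1.} \emph{Reduction to one scale.} For $j\ge1$, let $k_j^+$
and $k_j^-$ be the supremum and infimum of $v$ on $\Cyl_{8^{-j}}$. For
$j\le0$, take them over $\R^d\times[-1,0]$. Set
\[
\omega_j:=k_j^+-k_j^-,\qquad o_j:=B(k_j^+)-B(k_j^-),\qquad
\tau_j:=\sum_{l\ge1}8^{-\alpha l}(o_{j-l}-o_j).
\]
We claim that, if $j\ge1$ and $8^{-j-1}\ge1/n$,
\begin{equation}\label{drop}
\omega_{j+1}\le\omega_j-c\,o_j+C\tau_j .
\end{equation}
Assume this, and let $8^{-N-1}<\theta\le8^{-N}$. We may suppose that
$N\ge1$. The sequence $(o_j)$ is nonincreasing and constant for
$j\le0$, so $\sum_{j=1}^N(o_{j-l}-o_j)\le l\,o_0$ and
$\sum_{j=1}^N\tau_j\le C$. Summing \eqref{drop} gives
$No_N\le\sum_{j=1}^No_j\le C$, which proves the lemma.

\medskip\noindent
\textbf{2.} \emph{An inf-convolution.} To prove \eqref{drop}, rescale
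so that $\Cyl_{8^{-j}}$ becomes $\Cyl_8$. The rescaled measure
$\sigma$ is finite, symmetric and dominated by an element of $\K$.
Since $8^{-j-1}n\ge1$, we have $\dif\sigma\ge2c_0\,\dif z$ on $B_{11}$,
with $2c_0:=\Lambda^{-1}11^{-d-\alpha}$. Write
$\dif\sigma=\dif\sigma'+c_0\one_{B_{11}}\dif z$, and let
\[
w:=k_j^+-v,\qquad a:=B(k_j^+)-B(v).
\]
Then $\partial_tw=\Levy^\sigma[a]$, the function $a$ is a
nondecreasing function of $w$, and $0\le a\le(L+1)w$ in $\Cyl_8$. For
$t\in(-8^\alpha,0]$ we also have $a^-\le o_{j-l}-o_j$ on
$B_{8^{l+1}}$. Hence
\begin{equation}\label{tail}
\int a^-(x'+z,t)\,\dif\sigma(z)\le C\tau_j\qquad\text{for }|x'|\le3 .
\end{equation}
Define
\[
\underline w(x,t):=\min_{|y|\le2}w(x+y,t),\qquad
\underline a(x,t):=\min_{|y|\le2}a^+(x+y,t).
\]
Fix $x\in B_1$ and a time $t\in(-8^\alpha,0)$ at which the Lipschitz
function $\underline w(x,\cdot)$ is differentiable. Let the minimum
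defining $\underline w(x,t)$ be attained at $x'=x+y$. Then
$\partial_t\underline w(x,t)=\partial_tw(x',t)$. Moreover
$a(x',t)=\underline a(x,t)$, and
$a^+(x'+z,t)\ge\underline a(x+z,t)$ for all $z$. Using \eqref{tail}
and $B_8\subset x'+B_{11}$, we find that
\begin{equation}\label{super}
\partial_t\underline w(x,t)\ge\Levy^{\sigma'}[\underline a](x,t)
+c_0\int_{B_8}a(y,t)\,\dif y-C\underline a(x,t)-C\tau_j .
\end{equation}

\medskip\noindent
\textbf{3.} \emph{A test function.} Fix $0\le\chi\in C_c^\infty(B_1)$
with $\int\chi=1$. We claim that
\begin{equation}\label{chi}
\Levy^{\sigma'}[\chi]\ge-C\chi\quad\text{in }\R^d .
\end{equation}
This is clear outside $B_1$. For $x\in B_1$, the part
$c_0\one_{B_{11}}\dif z$ of $\sigma'$ contributes at least
$c_0-C\chi(x)$. The second differences of $\chi$ at $x$ are at least
$-C(\chi(x)\wedge|z|^2)$. By \eqref{moments}, the rest of $\sigma'$
thus contributes at least $-C\chi(x)^{1-\alpha/2}$. Young's inequality
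gives \eqref{chi}.

Let $I(t):=\int\chi\,\underline w(\cdot,t)\,\dif x\ge0$. We integrate
\eqref{super} against $\chi$. Since $\sigma'$ is symmetric,
$\underline a\ge0$ everywhere, and $\underline a\le(L+1)\underline w$
on $B_1$, we get from \eqref{chi} that
\[
I'(t)\ge c_0\int_{B_8}a(y,t)\,\dif y-CI(t)-C\tau_j
\quad\text{for a.e. }t\in(-8^\alpha,0).
\]
By the definition of $\underline w$, we have
$I(t)\le\inf_{B_1}w(\cdot,t)$. Gronwall's lemma now gives
\[
k_j^+-k_{j+1}^+=\inf_{\Cyl_1}w
\ge c\int_{-8^\alpha}^{-1}\int_{B_8}\big(B(k_j^+)-B(v)\big)\,\dif y\,\dif t-C\tau_j .
\]
The same argument for $-v$ bounds $k_{j+1}^--k_j^-$ from below, with
the integrand $B(v)-B(k_j^-)$. The two integrands add up to $o_j$, and
\eqref{drop} follows.
\end{proof}

The next proposition transfers this estimate to distributional
solutions of \eqref{forced}. No relation between $F$ and $u$ is
assumed. We allow for linear growth in the bounds, because this will
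be needed in a blow-up argument.

\begin{proposition}\label{prop}
Let $\nu\in\K$ and let $A$ be nondecreasing and $L$-Lipschitz. Let
$u,F,S$ be bounded functions that satisfy \eqref{forced} in
$\mathcal D'(\R^d\times(-1,0))$, with $|u|+|F|+|S|\le M\jx$. Then
\[
\osc_{\Cyl_s}A(u)\le\frac{CM}{|\ln s|}\qquad\text{for }0<s\le\frac12 .
\]
\end{proposition}

\begin{proof}
Write $p:=A(u)$. We may assume that $A(0)=0$.

\medskip\noindent
\textbf{1.} \emph{Comparison at unit scale.} In this step we replace
the bound on $u,F,S$ by
\begin{equation}\label{small}
|u|\le1+\epsilon\jx,\qquad|F|+|S|\le\epsilon\jx,
\qquad\text{where }0<\epsilon\le1 .
\end{equation}
We show that, if $\Cyl'$ and $\Cyl''$ are cylinders of radius at least
$\theta'$ contained in $\Cyl_\theta$, and $\theta\le\frac12$, then
\begin{equation}\label{avg}
|(p)_{\Cyl'}-(p)_{\Cyl''}|\le\frac{C}{|\ln\theta|}+\frac{C\epsilon}{(\theta')^\alpha}.
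\end{equation}

Let a subscript $\eta\in(0,1)$ denote convolution with $\varrho_\eta$.
The function $u_\eta$ is Lipschitz in $(x,t)$. Set
\[
g:=J*(S_\eta-\Div F_\eta).
\]
By Lemma~\ref{lem:res}, $|g|\le C\epsilon\jx$ uniformly in $\eta$. For
fixed $\eta$, the functions $p_\eta$ and $g$ are bounded together with
all their $x$-derivatives. We can thus choose $n=n(\eta)\ge8/\theta$
so large that
\[
\partial_tu_\eta=\Levy^\nu[p_\eta-g]+g=\Levy^{\nu_n}[p_\eta-g]+g+h,
\qquad|h|\le\epsilon .
\]
Let $B(\xi):=A(\xi)+\epsilon\xi$. Let $v$ solve the ordinary
differential equation $\partial_tv=\Levy^{\nu_n}[B(v)]$ in
$C_b(\R^d)$, where $v(\cdot,-1)$ is the truncation of
$u_\eta(\cdot,-1)$ to $[-1,1]$. Then $|v|\le1$ by the maximum
principle, and $|u_\eta-v|\le C\epsilon\jx$ at $t=-1$. Define
\[
W(x,t):=\int_{-1}^t\big(p_\eta-g-B(v)\big)(x,s)\,\dif s .
\]
Subtracting the equations for $u_\eta$ and $v$ and integrating in time
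gives
\[
u_\eta-v=\Levy^{\nu_n}[W]+e,\qquad|e|\le C\epsilon\jx .
\]
Write $B(u_\eta)-B(v)=\kappa\,(u_\eta-v)$ with
$\epsilon\le\kappa\le L+1$. Then
\[
\partial_tW=\kappa\,\Levy^{\nu_n}[W]+\big(\kappa e-g-\epsilon u_\eta\big)
+\big(p_\eta-A(u_\eta)\big).
\]
The first bracket is bounded by $C\epsilon\jx$. The second one is
bounded uniformly in $\eta$, so it is at most $\epsilon\jx$ in
absolute value outside a ball $B_R$ independent of $\eta$. In
$B_R\times(-1,0)$ it tends to $0$ in $L^2$ as $\eta\to0$. By
Lemma~\ref{lem:lin}, $W=W_1+W_2$, where $|W_1|\le C\epsilon\jx$ and
$\sup_t\|W_2(t)\|_{L^2}\to0$ as $\eta\to0$. Averaging $\partial_tW$
over $\Cyl'$, we obtain
\[
\big|(p_\eta)_{\Cyl'}-(B(v))_{\Cyl'}\big|\le C\epsilon\,(\theta')^{-\alpha}+o(1)
\qquad\text{as }\eta\to0,
\]
and likewise for $\Cyl''$. Lemma~\ref{lem:osc} bounds the difference
of the two averages of $B(v)$, and \eqref{avg} follows.

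\medskip\noindent
\textbf{2.} \emph{Iteration.} We return to the assumptions of the
proposition. Replacing $u$ by $u/M$ and $A$ by $A(M\cdot)/M$, we may
take $M=1$. Let $X=(x_0,t_0)\in\Cyl_{1/2}$ and let $r$ be small. By
\eqref{scaling}, the function $\frac12u(x_0+rx,t_0+r^\alpha t)$ solves
an equation for which \eqref{small} holds with
$\epsilon=2r^{\alpha-1}$. We apply \eqref{avg} with
\[
\theta=r^\beta,\qquad\theta'=r^{2\beta},\qquad\beta:=\frac{\alpha-1}{4\alpha},
\]
so that $\epsilon(\theta')^{-\alpha}=2r^{(\alpha-1)/2}$. Put
$s=r^{1+\beta}$ and $q=(1+2\beta)/(1+\beta)>1$. In the original
variables we get, for all small $s$,
\begin{equation}\label{jump}
|(p)_{\Cyl'}-(p)_{\Cyl_s(X)}|\le\frac{C}{|\ln s|}
\quad\text{for every cylinder $\Cyl'\subset\Cyl_s(X)$ of radius }s^q .
\end{equation}
For a.e. $Y\in\Cyl_s$, the averages $(p)_{\Cyl_r(Y)}$ tend to $p(Y)$
as $r\to0$. Let $s_j:=(2s)^{q^j}$. If $s$ is small, then
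$\Cyl_{2s}\supset\Cyl_{s_1}(Y)\supset\Cyl_{s_2}(Y)\supset\cdots$, and
\eqref{jump} gives
\[
|p(Y)-(p)_{\Cyl_{2s}}|\le\sum_{j\ge0}\frac{C}{q^j\,|\ln(2s)|}\le\frac{C}{|\ln s|}.
\]
This proves the estimate for small $s$. For the other values of $s$ it
follows from $|p|\le L\jx$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $u$ be a weak solution and fix $M>\|u\|_{L^\infty}$. We modify $f$
and $A$ outside $[-M,M]$, so that $f$ is constant and $A'=1$ on each
of the two remaining half-lines. Then both are Lipschitz, with some
constant $L$, and the flat intervals are compact subsets of $[-M,M]$.
This changes neither the equation nor the inequalities \eqref{entropy}
for $|k|<M$. For $|k|\ge M$ they reduce to the equation. We write
$p:=A(u)$, and constants may now depend on $u$ and the data.

\subsection{Proof of Theorem~\ref{th:cont}}
Let $X=(x_0,t_0)$ with $\tau\le t_0\le T$. We rescale \eqref{forced}
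around $X$ with $r=(\tau\wedge1)^{1/\alpha}$ and apply
Proposition~\ref{prop}. This gives
$\osc_{\Cyl_s(X)}p\le C/|\ln s|$ for all small $s$, uniformly in $X$,
with a constant as in the statement. The theorem follows. \qed

\medskip
From now on $p$ denotes the continuous representative.

\subsection{Proof of Theorem~\ref{th:entropy}}

Suppose that $A'(k)$ exists and is positive. Since $A$ is monotone and
$u$ is bounded, we then have
\begin{equation}\label{nondeg}
|u-k|\le C\,|p-A(k)|\quad\text{a.e. in }Q_T .
\end{equation}
The function $A$ may degenerate at levels arbitrarily close to $k$.
Nevertheless, $p$ is much more regular on the level set
$\{p=A(k)\}$ than Theorem~\ref{th:cont} predicts.

\begin{lemma}\label{lem:holder}
Assume that $A'(k)$ exists and is positive, and let $0<\gamma<1$ and
$0<\tau<T/2$. There is a constant $C$ such that
\[
|p(Y)-A(k)|\le C\,\|Y-X\|^\gamma
\]
for all $Y\in Q_T$ and all $X\in\R^d\times[\tau,T-\tau]$ with
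$p(X)=A(k)$.
\end{lemma}

\begin{proof}
We may assume that $k=0$, $A(0)=0$ and $f(0)=0$. For $X$ as in the
statement, let $H(X,R)$ be the supremum of $|p(Y)|$ over
$Y\in Q_T$ with $\|Y-X\|\le R$. Set
\[
\Theta(r):=\sup_X\,\sup_{R\ge r}R^{-\gamma}H(X,R)<\infty .
\]
Suppose that $\Theta(r)\to\infty$ as $r\to0$. Choose $X_j=(x_j,t_j)$
and $r_j\ge1/j$ such that $h_j:=H(X_j,r_j)$ satisfies
$r_j^{-\gamma}h_j\ge\frac12\Theta(1/j)$. Since $p$ is bounded,
$r_j\to0$. By Theorem~\ref{th:cont}, $h_j\to0$. Define
\[
u_j(x,t):=h_j^{-1}u(x_j+r_jx,\,t_j+r_j^\alpha t),\qquad
A_j(\xi):=h_j^{-1}A(h_j\xi),\qquad p_j:=A_j(u_j).
\]
These functions are defined on time intervals that exhaust $\R$. By
construction,
\begin{equation}\label{blow}
p_j(0)=0,\qquad\sup_{\|Y\|\le1}|p_j(Y)|=1,\qquad
|p_j(Y)|\le2(1+\|Y\|)^\gamma ,
\end{equation}
and $|u_j|\le C|p_j|$ by \eqref{nondeg}. The function $A_j$ is
$L$-Lipschitz. By \eqref{scaling}, $u_j$ solves \eqref{forced} with
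$A_j$, a measure $\nu^j\in\K$, and
\[
|F_j|\le Lr_j^{\alpha-1}|u_j|,\qquad
|S_j|\le Cr_j^\alpha h_j^{-1}\le Cr_j^{\alpha-\gamma}.
\]
On each bounded time interval we thus have
$|u_j|+|F_j|+|S_j|\le C\jx$ for large $j$. By Proposition~\ref{prop},
the $p_j$ are locally equicontinuous.

Along a subsequence, $p_j\to q$ locally uniformly. Since $A$ is
differentiable at $0$ and $h_j\to0$, it follows that
$u_j\to q/A'(0)$ in $L^\infty_\loc$. Along a further subsequence,
$\nu^j$ converges vaguely on $\R^d\setminus\{0\}$ to some
$\nu^\infty\in\K$. For a test function $\phi$, \eqref{moments} shows
that $\Levy^{\nu^j}[\phi]\to\Levy^{\nu^\infty}[\phi]$ pointwise and
boundedly. Moreover,
$\int_{|x|>R}\jx^\gamma|\Levy^{\nu^j}[\phi]|\,\dif x\le CR^{\gamma-\alpha}$
for large $R$. We can therefore pass to the limit, and we find that
$\partial_tq=A'(0)\,\Levy^{\nu^\infty}[q]$ in $\R^{d+1}$. By
Lemma~\ref{lem:liouville}, $q$ is constant. This contradicts the first
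two identities in \eqref{blow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
\textbf{1.} \emph{Semi-entropies.} Fix $r>0$. For $k\in\R$, define the
distribution
\begin{multline*}
m_k:=-\partial_t(u-k)^+-\Div\big(\one_{u>k}\,(f(u)-f(k))\big)\\
+\Levy^\mu_r[(p-A(k))^+]+\one_{u>k}\,\Levy^{\mu,r}[p].
\end{multline*}
Let $m_{k-}$ be defined in the same way with $\one_{u\ge k}$. Then
$m_l\to m_k$ as $l\downarrow k$, and $m_l\to m_{k-}$ as $l\uparrow k$.
Since $u$ is a weak solution, \eqref{entropy} is equivalent to
$m_k+m_{k-}\ge0$. It is thus enough to prove that $m_l\ge0$ for a set
of levels $l$ that accumulates at $k$ from both sides.

\medskip\noindent
\textbf{2.} \emph{Regular levels.} Call $k$ regular if $A'(k)$ exists
and is positive and if, for every $R$, there is a constant $C$ such
that
\begin{equation}\label{thin}
\big|\{(x,t)\in B_R\times(0,T):|u(x,t)-k|\le s\}\big|\le Cs
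\quad\text{for all }s>0 .
\end{equation}
The distribution function of $u$ on $B_R\times(0,T)$ is monotone,
hence differentiable a.e. So \eqref{thin} holds for a.e. $k$. Since
$A$ is Lipschitz, every interval on which $A$ is not constant contains
regular levels. We show that $m_k\ge0$ if $k$ is regular.

Let $a:=p-A(k)$, $\Sigma:=\{a=0\}$ and $\Omega:=\{a>0\}$. Up to null
sets, $\Omega=\{u>k\}$, and $\Sigma$ is null by \eqref{nondeg} and
\eqref{thin}. Let $N_\delta$ be the $\delta$-neighborhood of $\Sigma$
for the distance $\|X-Y\|$. Let $\zeta_\delta$ be the convolution of
$\one_\Omega$ with a space-time approximate unit supported in
$\{\|X\|<\delta\}$, obtained by parabolic scaling from a fixed one.
Then $0\le\zeta_\delta\le1$ and
\[
|\partial_t\zeta_\delta|\le C\delta^{-\alpha},\qquad
|D\zeta_\delta|\le C\delta^{-1},\qquad|D^2\zeta_\delta|\le C\delta^{-2}.
\]
Fix $0\le\phi\in C_c^\infty(Q_T)$, and let $E\subset Q_T$ be a compact
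set containing the support of $\phi$ enlarged by $r$ in the $x$
variable. Since $a$ is continuous, it has a constant sign on any ball
that does not meet $\Sigma$. Hence, for small $\delta$, on
$E\setminus N_\delta$ we have $\zeta_\delta=\one_\Omega$ and the first
derivatives of $\zeta_\delta$ vanish.

Choose $\gamma\in(\alpha/2,1)$. By Lemma~\ref{lem:holder} and
\eqref{nondeg}, $|u-k|\le C\delta^\gamma$ a.e. on $E\cap N_\delta$. By
\eqref{thin}, this set has measure at most $C\delta^\gamma$. Therefore
\begin{equation}\label{layer}
\delta^{-\alpha}\int_{E\cap N_\delta}|u-k|\,\dif x\,\dif t
\le C\delta^{2\gamma-\alpha}\to0\qquad\text{as }\delta\to0 .
\end{equation}
We test the equation with $\phi\zeta_\delta$:
\begin{multline*}
0=\int_{Q_T}(u-k)\,\partial_t(\phi\zeta_\delta)+(f(u)-f(k))\cdot D(\phi\zeta_\delta)\\
+a\,\Levy^\mu_r[\phi\zeta_\delta]+\phi\zeta_\delta\,\Levy^{\mu,r}[p]\,\dif x\,\dif t .
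\end{multline*}
By \eqref{layer} and dominated convergence, the first, second and
fourth terms converge to the corresponding terms of
$\langle m_k,\phi\rangle$. For the third one we write
\[
a\,\Levy^\mu_r[\phi\zeta_\delta]=a^+\Levy^\mu_r[\phi]
-a^+\Levy^\mu_r[\phi(1-\zeta_\delta)]-a^-\Levy^\mu_r[\phi\zeta_\delta].
\]
At a point of $E\setminus N_\delta$ where $a>0$, the nonnegative
function $\phi(1-\zeta_\delta)$ vanishes, so
$\Levy^\mu_r[\phi(1-\zeta_\delta)]\ge0$. In the same way,
$\Levy^\mu_r[\phi\zeta_\delta]\ge0$ at a point of
$E\setminus N_\delta$ where $a<0$. The last two terms are thus
nonpositive outside $E\cap N_\delta$. On $E\cap N_\delta$ they are
bounded by $C\delta^{-\alpha}|u-k|$, because of \eqref{moments}. Using
\eqref{layer} once more, we obtain $\langle m_k,\phi\rangle\ge0$.

\medskip\noindent
\textbf{3.} \emph{Energy.} Let $k\in[-M,M]$ be regular and set
\[
n_k(x,t,z):=|a(x+z,t)|\,\one_{a(x,t)\,a(x+z,t)<0},
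\]
which is the nonlocal dissipation of \cite{AAO20}. We have
\[
\one_{a(x)>0}\,\big(a(x+z)-a(x)\big)\le a^+(x+z)-a^+(x)-n_k ,
\]
and therefore
\[
m_k+\int_{|z|>r}n_k\,\dif\mu(z)\le
-\partial_t(u-k)^+-\Div\big(\one_{u>k}(f(u)-f(k))\big)+\Levy^\mu[a^+].
\]
Test this with $\psi(t)\varphi(x)$, where $\varphi\ge\one_{B_R}$ is
fixed, $0\le\psi\uparrow\one_{(0,T)}$ and $\int|\psi'|\le2$. We get
\begin{equation}\label{mass}
m_k\big(B_R\times(0,T)\big)+\int_0^T\!\!\int_{B_R}\int_{|z|>r}n_k\,\dif\mu(z)\,\dif x\,\dif t\le C_R,
\end{equation}
with $C_R$ independent of $k$ and $r$. Now
$\int n_k\,A'(k)\,\dif k=\frac12(p(x+z,t)-p(x,t))^2$, and almost every
$k$ with $A'(k)>0$ is regular. We integrate \eqref{mass} against
$A'(k)\,\dif k$ and let $r\to0$. The lower bound in \eqref{levy} then
gives $p\in L^2(0,T;H^{\alpha/2}_\loc)$.

\medskip\noindent
\textbf{4.} \emph{Flat intervals.} Let $I=[k_1,k_2]$ be a flat
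interval on which $f$ is affine, with slope $b\in\R^d$. By maximality,
regular levels accumulate at $k_1$ from below and at $k_2$ from above.
By Steps 1--3, $m_{k_1-}$ and $m_{k_2}$ are nonnegative measures with
finite mass on each set $B_R\times(0,T)$. Since $A(k_1)=A(k_2)$, the
function $u_I:=(u-k_1)^+-(u-k_2)^+$ satisfies
\begin{equation}\label{transport}
(\partial_t+b\cdot D)\,u_I=\one_{k_1\le u\le k_2}\,\Levy^{\mu,r}[p]+m_{k_2}-m_{k_1-}.
\end{equation}
Let $k\in(k_1,k_2)$ be such that $\{u=k\}$ is null. We mollify
\eqref{transport} in $(x,t)$, multiply by the indicator function of
the set where the mollification of $u_I$ exceeds $k-k_1$, and pass to
the limit. As the two measures are nonnegative, this gives
\[
(\partial_t+b\cdot D)\,(u_I-k+k_1)^+\le\one_{k<u\le k_2}\,\Levy^{\mu,r}[p]+m_{k_2}.
\]
But $(u_I-k+k_1)^+=(u-k)^+-(u-k_2)^+$. By the definition of $m_k$, the
left-hand side thus equals
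$\one_{k<u\le k_2}\Levy^{\mu,r}[p]+m_{k_2}-m_k$. Hence $m_k\ge0$, and
this holds for all but countably many $k\in I$.

\medskip\noindent
\textbf{5.} \emph{Conclusion.} Let $k$ lie in no flat interval on
which $f$ fails to be affine. On each side of $k$, either $A$ is
nonconstant on every interval with endpoint $k$, or such an interval
is contained in a flat interval where $f$ is affine. By Step~2 or
Step~4, the levels $l$ with $m_l\ge0$ accumulate at $k$ from that
side. Step~1 gives \eqref{entropy}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:unique}}

Assume (iii). By Theorem~\ref{th:entropy} and its proof, a weak
solution satisfies \eqref{entropy} and $m_k\ge0$ for all $k$. To
obtain (ii) we must show that $u\in C([0,T];L^1_\loc)$.

\medskip\noindent
\textbf{1.} \emph{Positive times.} For a flat interval $I=[k_1,k_2]$,
let $T_I(\xi):=(\xi-k_1)^+-(\xi-k_2)^+$. The series $\sum_IT_I$
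converges uniformly. The continuous function $\xi-\sum_IT_I(\xi)$ is
constant on each flat interval, so it equals $\Gamma(A(\xi))$ for a
continuous function $\Gamma$. Hence
\begin{equation}\label{decomp}
u=\Gamma(p)+\sum_Iu_I .
\end{equation}
By \eqref{transport}, the time derivative of $u_I(x+bt,t)$ is a
measure with finite mass on each set $B_R\times(0,T)$. So
$t\mapsto u_I(t)$ has one-sided essential limits in $L^1_\loc$ at
every point of $[0,T]$. By \eqref{decomp} and Theorem~\ref{th:cont},
the same holds for $u$ at every point of $(0,T]$. These limits equal
$u(t)$ by weak-$\star$ continuity. Thus $u\in C((0,T];L^1_\loc)$, and
each $u_I(t)$ converges in $L^1_\loc$ as $t\to0$.

\medskip\noindent
\textbf{2.} \emph{Initial time.} Fix
$0\le\varphi\in C_c^\infty(\R^d)$. By Theorem~\ref{th:entropy}, there
are times $t_j\to0$ such that
$t_j\|\varphi\,p(t_j)\|^2_{H^{\alpha/2}}\to0$. The equation gives
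$|\varrho_\eta*(u(t)-u_0)|\le Ct\eta^{-\alpha}$ for $\eta\le1$. We
split $\varphi\,p(t)$ into $\varrho_\eta*(\varphi\,p(t))$ and a
remainder, and take $\eta=Nt^{1/\alpha}$. For small $t$ this yields
\[
\Big|\int(u(t)-u_0)\,p(t)\,\varphi\,\dif x\Big|
\le CN^{-\alpha}+CN^{\alpha/2}\,t^{1/2}\|\varphi\,p(t)\|_{H^{\alpha/2}} .
\]
As $N$ is arbitrary, the left-hand side tends to $0$ along $t_j$.
Since $A$ is nondecreasing and $L$-Lipschitz, and $u(t_j)\to u_0$
weakly-$\star$, it follows that
\[
\int\big(p(t_j)-A(u_0)\big)^2\varphi\,\dif x
\le L\int(u(t_j)-u_0)\big(p(t_j)-A(u_0)\big)\varphi\,\dif x\to0 .
\]
By \eqref{decomp} and Step~1, $u(t_j)$ converges strongly in
$L^2(\varphi\,\dif x)$, and the limit must be $u_0$.

Integrating $m_k\ge0$ over $k\in[-M,M]$ shows that
$\frac{\dif}{\dif t}\int(u+M)^2\varphi\,\dif x\le C$ in
$\mathcal D'(0,T)$. We integrate from $t_j$ to $t$ and let
$j\to\infty$:
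\[
\int(u(t)+M)^2\varphi\,\dif x\le\int(u_0+M)^2\varphi\,\dif x+Ct .
\]
Together with weak convergence, this gives $u(t)\to u_0$ in
$L^2(\varphi\,\dif x)$ as $t\to0$. Hence (iii) implies (ii).

\medskip\noindent
\textbf{3.} \emph{The other implications.} By Theorem~\ref{th:wp},
(ii) implies (i). Suppose that (iii) fails. There are a unit vector
$e$ and an interval $[k_1,k_2]$ on which $A$ is constant and
$f\cdot e$ is not affine. Let $s$ be the slope of the chord of
$f\cdot e$ over this interval. Consider the two functions that jump
across $\{x\cdot e=st\}$, one from $k_1$ to $k_2$ and the other from
$k_2$ to $k_1$. Both are weak solutions of
$\partial_tu+\Div f(u)=0$. The graph of $f\cdot e$ cannot lie both
above and below its chord, so one of them violates Kruzhkov's
conditions. It therefore differs from the Kruzhkov solution with the
same initial datum, which also takes its values in $[k_1,k_2]$. Since
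$A$ is constant there, these are two weak solutions of \eqref{1}.
Hence (i) implies (iii). \qed

\subsection{Proof of Corollary~\ref{cor}}
The constant in Theorem~\ref{th:cont} is uniform in $n$. Along a
subsequence, $A_n(u_n)$ converges locally uniformly to a function $p$,
and $u_n$ converges weakly-$\star$ to a function $u$. Then $A(u_n)$
also converges to $p$. For a.e. $X$, the Young measure of $(u_n)$ at
$X$ is thus supported in $A^{-1}(\{p(X)\})$, which is a point or a
flat interval. On this set $A$ is constant and $f$ is affine. It
follows that $p=A(u)$ and that $f_n(u_n)\to f(u)$ weakly-$\star$. So
$u$ is a weak solution of \eqref{1}. By Theorem~\ref{th:unique} it is
the entropy solution, and the whole sequence converges. \qed

\appendix

\section{Technical computations}\label{app}

Let $P_t$ be the heat kernel of $\Levy^\nu$, where $\nu\in\K$. We
first show that
\begin{equation}\label{heat}
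\int\big(t^{1/\alpha}+|x|\big)\big(t^{-1/\alpha}P_t+|DP_t|\big)\,\dif x\le C
\qquad\text{for all }t>0 .
\end{equation}
Since $\K$ is invariant under scaling, we may take $t=1$. Write
$\dif\nu=\Lambda^{-1}|z|^{-d-\alpha}\dif z+\dif\nu'$ with $\nu'\ge0$.
Then $P_1=P^0*\pi$, where $P^0$ is an isotropic $\alpha$-stable
density and $\pi$ is the law at time $1$ of the L\'evy process
generated by $\Levy^{\nu'}$. It is classical that
$P^0+|DP^0|\le C\jx^{-d-\alpha}$. By Dynkin's formula and
\eqref{moments}, $\int\jx\,\dif\pi\le C$. As $\alpha>1$, this gives
\eqref{heat}.

\begin{proof}[Proof of Lemma~\ref{lem:res}]
We have $J=\int_0^\infty e^{-t}P_t\,\dif t$. By \eqref{heat},
\[
\int\jx(P_t+|DP_t|)\,\dif x\le C(t^{1/\alpha}+t^{-1/\alpha}).
\]
This is integrable against $e^{-t}\dif t$ because $\alpha>1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:liouville}]
After rescaling time and mollifying, we may assume that $\kappa=1$ and
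that $q$ is smooth, with the same growth bound for its derivatives.
Since $P_s$ has a finite first moment, the function
$s\mapsto P_s*q(\cdot,t-s)$ is differentiable, and its derivative
vanishes by the equation. So $q(\cdot,t)=P_s*q(\cdot,t-s)$ for all
$s>0$. For fixed $X$ and large $s$, \eqref{heat} shows that $|Dq(X)|$
is at most a constant times
\[
\int\big(s^{1/\alpha}+|y|\big)^\gamma|DP_s(y)|\,\dif y\le Cs^{(\gamma-1)/\alpha}.
\]
Letting $s\to\infty$ gives $Dq=0$, and then $\partial_tq=0$ by the
equation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
The operator $\Levy:=\Levy^{\nu_n}$ is bounded on $L^\infty$ and on
$L^2$, so the equation is uniquely solvable in each of these spaces.
Let $W_i$ be the solution with source $G_i$.

By \eqref{moments}, $\Psi:=Ke^{C(t+1)}\jx$ satisfies
$\partial_t\Psi-\kappa\Levy[\Psi]\ge K\jx$ if $C$ is large. Hence
$Z:=\Psi\pm W_1$ satisfies $\partial_tZ\ge\kappa\Levy[Z]$. Its
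negative part is bounded, vanishes at $t=-1$, and satisfies
$\partial_tZ^-\le(L+1)\,\nu_n(\R^d)\,\|Z^-(t)\|_{L^\infty}$. So
$Z^-=0$ by Gronwall's lemma, that is, $|W_1|\le\Psi$.

Next, $\Levy$ is symmetric and nonpositive on $L^2$, so that
\[
\int_{-1}^0\!\int\partial_tW_2\,\Levy[W_2]\,\dif x\,\dif t
=\frac12\int W_2(0)\,\Levy[W_2(0)]\,\dif x\le0 .
\]
Multiplying the equation by $\Levy[W_2]$ thus gives
$\epsilon\|\Levy[W_2]\|_{L^2}\le\|G_2\|_{L^2}$. By the equation again,
$\|\partial_tW_2\|_{L^2}\le C\epsilon^{-1}\|G_2\|_{L^2}$, and the
bound on $W_2$ follows.
\end{proof}

\end{document}
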